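\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Heff}{H_{\mathrm{eff}}}
\newcommand{\IED}{\mathrm{IED}}
\newcommand{\Ld}{L^2_{\mathrm{div}}}
\newcommand{\Wd}{W^{1,2}_{0,\mathrm{div}}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\noindent\ignorespaces}
\allowdisplaybreaks

\begin{document}

\title{A short existence proof for an evolutionary model\\ of magnetoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bene\v{s}ov\'a, Forster, Liu and Schl\"omerkemper on global weak solutions with small energy for a planar magnetoelastic system. The system couples the Navier--Stokes equations, a regularized equation for the deformation gradient and the Landau--Lifshitz--Gilbert equation. We solve a truncated system by a single Galerkin scheme and then show that the truncation is never active. No fixed point argument, no derivative of third order and no gluing of local solutions is needed, and the initial magnetization only has to lie in $W^{1,2}$. The proof combines an estimate of G.~Carbou and P.~Fabrie with two cut-offs and a Galerkin ansatz in the manner of H.~W.~Alt and S.~Luckhaus.
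\end{abstract}

\section{Introduction}

In a magnetoelastic material, deformation and magnetization drive each other. Bene\v{s}ov\'a, Forster, Liu and Schl\"omerkemper \cite{BFLS} describe this interaction in Eulerian coordinates by a system for the velocity $v$, the deformation gradient $F$ and the magnetization $M$, the last of which has unit length and obeys the Landau--Lifshitz--Gilbert (LLG) equation. Their main theorem provides global weak solutions in a smooth planar domain when the initial energy and the external field are small.

The proof in \cite{BFLS} keeps the constraint $|M|=1$ for the approximate solutions. Following \cite{LinLiu}, it discretizes only the velocity. The equations for $F$ and $M$ are solved for a given velocity by two more Galerkin schemes, and for $M$ this requires the $W^{3,2}$-estimates of \cite{CF}. Uniqueness, continuous dependence and Schauder's theorem then give an approximate solution for a short time, which is prolonged before the last limit is taken.

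Kalousek, Kortum and Schl\"omerkemper \cite{KKS} use the same construction to treat more general energies. On the torus, De~Anna, Kortum and Schl\"omerkemper \cite{DKS} allow large data of finite energy; they start from the strong solutions of \cite{KKS} and add a blow-up analysis. Strong solutions in three dimensions are obtained in \cite{DSS} from quasilinear parabolic theory, and \cite{SS} reviews the recent literature. We are not aware of an earlier proof of the theorem of \cite{BFLS} that stays in the regularity class of the weak solutions.

In this article we give such a proof. We do not impose the constraint on the approximations. Instead, we truncate the LLG equation so that it is coercive for every $M$, whatever its length and its energy. The truncated system is then solved in the same way as the planar Navier--Stokes equations, by one system of ordinary differential equations, one estimate and one limit. As long as $\|\nabla M\|_{L^2}$ stays below the truncation level, the limit satisfies $|M|=1$ and therefore the physical energy inequality. That inequality keeps $\|\nabla M\|_{L^2}$ strictly below the truncation level, which closes the argument.

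The individual devices are known, and our contribution is the way they are combined. The energy law is that of \cite{BFLS}. As in that paper, we absorb the critical term by Ladyzhenskaya's inequality and recover $|M|=1$ from a scalar parabolic equation, following \cite{CF}; for the absorption see also \cite{Struwe}. The truncation $M/\max\{1,|M|\}$ is used in Galerkin schemes for Landau--Lifshitz equations in \cite{JW,CW}. A cut-off factor depending on a norm of the solution is familiar from the globally modified Navier--Stokes equations \cite{CRK}. We discretize $W'(F)$ rather than $F$, where $W$ is the elastic energy density, as one does for equations of the type studied in \cite{AL}. The compactness argument is Hopf's \cite{Hopf}.

Section~\ref{sec:model} recalls the equations and Section~\ref{sec:main} states the result, Theorem~\ref{thm}. Its proof occupies Section~\ref{sec:proof}. Two standard lemmas used there are proved in Section~\ref{sec:lemmas}. No result of \cite{BFLS} or \cite{CF} is assumed.

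\section{Presentation of the model}\label{sec:model}

Let $\Omega\subset\R^2$ be a bounded $C^\infty$-domain with outer normal $n$, let $T,\nu,\kappa>0$, and put $Q=\Omega\times(0,T)$. The unknowns $v$, $F$, $M$ are defined on $Q$ with values in $\R^2$, $\R^{2\times2}$, $\R^3$. We write $H$ for the external magnetic field and $\Heff=\Delta M+H$ for the effective field. With the constants normalized as in \cite{BFLS}, the equations are
\begin{align}
&\partial_t v+(v\cdot\nabla)v+\nabla p+\nabla\cdot\big(\nabla M\odot\nabla M-W'(F)F^\top\big)-\nu\Delta v=\nabla H^\top M,\qquad \nabla\cdot v=0,\label{sys1}\\
&\partial_tF+(v\cdot\nabla)F-\nabla v\,F=\kappa\Delta F,\label{sys2}\\
&\partial_tM+(v\cdot\nabla)M=-M\times\Heff-M\times(M\times\Heff),\label{sys3}
\end{align}
where $(\nabla v)_{ij}=\partial_jv_i$ and $(\nabla M\odot\nabla M)_{ij}=\partial_iM\cdot\partial_jM$. The boundary and initial conditions are
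\begin{equation}\label{bc}
v=0,\quad F=0,\quad(\nabla M)n=0\quad\text{on }\partial\Omega\times(0,T),\qquad (v,F,M)(0)=(v_0,F_0,M_0).
\end{equation}
If $|M|=1$, then $M\cdot\Delta M=-|\nabla M|^2$, and the right-hand side of \eqref{sys3} equals
\begin{equation}\label{LLG}
\Delta M+|\nabla M|^2M-M\times(\Delta M+H)-M\times(M\times H),
\end{equation}
with $-M\times(M\times H)=H-(M\cdot H)M$. The sum of the kinetic, elastic and exchange energies is
\[
E=\int_\Omega\frac12|v|^2+W(F)+\frac12|\nabla M|^2\,dx .
\]

\section{Main result}\label{sec:main}

Function spaces are taken over $\Omega$ unless indicated otherwise, and their target spaces are omitted. We write $\|\cdot\|_p$ for the norm of $L^p$, $\|\cdot\|=\|\cdot\|_2$, $(f,g)=\int_\Omega f\cdot g\,dx$, and $\langle\cdot,\cdot\rangle$ for duality pairings. As usual, $\Ld$ and $\Wd$ are the closures in $L^2$ and $W^{1,2}$ of the divergence-free fields in $C_c^\infty$. We also set $W^{2,2}_n=\{M\in W^{2,2}:(\nabla M)n=0\text{ on }\partial\Omega\}$.

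\begin{defi}\label{def}
A weak solution of \eqref{sys1}--\eqref{bc} is a triple with
\begin{gather*}
v\in L^\infty(0,T;\Ld)\cap L^2(0,T;\Wd),\qquad F\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2}_0),\\
M\in L^\infty(0,T;W^{1,2})\cap L^2(0,T;W^{2,2}_n),
\end{gather*}
such that $(v,F,M)(t)\to(v_0,F_0,M_0)$ in $L^2\times L^2\times W^{1,2}$ as $t\to0^+$ and
\begin{align*}
\tfrac{d}{dt}(v,\phi)&=\big(\nabla M\odot\nabla M-W'(F)F^\top-\nu\nabla v,\nabla\phi\big)+\big(\nabla H^\top M-(v\cdot\nabla)v,\phi\big),\\
\tfrac{d}{dt}(F,\xi)&=-\kappa(\nabla F,\nabla\xi)+\big(\nabla v\,F-(v\cdot\nabla)F,\xi\big),\\
\tfrac{d}{dt}(M,\zeta)&=\big(\Delta M+|\nabla M|^2M-M\times(\Delta M+H)+H-(M\cdot H)M-(v\cdot\nabla)M,\zeta\big)
\end{align*}
in $\mathcal D'(0,T)$ for all $\phi\in\Wd$, $\xi\in W^{1,2}_0$ and $\zeta\in L^2$.
\end{defi}

The right-hand sides are integrable in time. Multiplying by a Lipschitz function of $t$ that vanishes at $T$ and integrating by parts gives the identities in \cite[Definition~1]{BFLS}.

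We assume that $W\in C^2(\R^{2\times2})$ and that, for some $0<a\le b$,
\begin{equation}\label{W}
W\ge0,\qquad W'(0)=0,\qquad a|A|^2\le (W''(\Xi)A)\cdot A\le b|A|^2\quad\text{for all }\Xi,A\in\R^{2\times2}.
\end{equation}
In particular, $W'$ is Lipschitz and $\frac a2|A|^2\le W(A)\le W(0)+\frac b2|A|^2$.

The smallness threshold comes from Ladyzhenskaya's inequality and the elliptic estimate for the Neumann problem,
\begin{equation}\label{Lady}
\|f\|_4^2\le C\|f\|\,\|f\|_{W^{1,2}}\quad(f\in W^{1,2}),\qquad
\|\nabla M\|_{W^{1,2}}\le C\|\Delta M\|\quad(M\in W^{2,2}_n).
\end{equation}
Together they give a constant $K>0$, depending only on $\Omega$, such that
\begin{equation}\label{K}
\|\nabla M\|_4^2\le K\|\nabla M\|\,\|\Delta M\|\qquad\text{for all }M\in W^{2,2}_n.
\end{equation}

\begin{theorem}\label{thm}
Let $W$ satisfy \eqref{W}, and let $H\in L^2(0,T;W^{1,2})$ with $\partial_tH\in L^1(Q)$. Let $v_0\in\Ld$, $F_0\in L^2$ and $M_0\in W^{1,2}$ with $|M_0|=1$, and denote their energy by $E_0$. If
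\begin{equation}\label{small}
\IED:=E_0+2\|H\|_{L^\infty(0,T;L^1)}+\|\partial_tH\|_{L^1(Q)}<\frac1{2K^2},
\end{equation}
then \eqref{sys1}--\eqref{bc} has a weak solution. It belongs to $C([0,T];L^2\times L^2\times W^{1,2})$ and satisfies $|M(t)|=1$ a.e.\ in $\Omega$ and $E(t)\le\IED$ for all $t\in[0,T]$.
\end{theorem}

Besides \eqref{Lady}, Carath\'eodory's existence theorem and basic facts on Sobolev spaces, the proof uses the Lions--Magenes lemma \cite[Chapter~III, Lemma~1.2]{Temam}: if $\mathcal V\subset\mathcal H\subset\mathcal V'$ is a Gelfand triple of Hilbert spaces, $u\in L^2(0,T;\mathcal V)$ and $\partial_tu\in L^2(0,T;\mathcal V')$, then $u\in C([0,T];\mathcal H)$ and $\|u\|_{\mathcal H}^2$ is absolutely continuous with derivative $2\langle\partial_tu,u\rangle$. Three remarks precede the proof.

\begin{rem}[Comparison with the original statement]
Theorem~\ref{thm} contains \cite[Theorem~2]{BFLS}, with the same quantity $\IED$ and with $\widetilde C=2K^2$, which depends only on $\Omega$. The hypotheses on $W$ made there imply \eqref{W}. We do not need frame indifference, nor $M_0\in W^{2,2}$, nor $H\in C([0,T];L^2)\cap L^2(0,T;L^\infty)\cap L^3(0,T;W^{1,4})$. Like \cite{BFLS}, we use $a>0$, so the extension in \cite{KKS} to merely convex $W$ is not covered.
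\end{rem}

\begin{rem}[Function spaces]
In the arXiv version of \cite[Definition~1]{BFLS}, the test space for $F$ is printed as $W^{1,2}$. This would impose a Neumann condition in addition to the Dirichlet condition. The proof given there uses $W^{1,2}_0$, as does the restatement of the definition in \cite{KKS}. Likewise, our space $\Ld$ is the one spanned by the Stokes eigenfunctions in \cite{BFLS} and defined in \cite{KKS}.
\end{rem}

\begin{rem}[Role of the cut-off]
Condition \eqref{small} does not make $H$ small in $L^2(0,T;W^{1,2})$. The bound \eqref{apriori} below, obtained without the constraint, may therefore be large. Thanks to the cut-off, it only has to be finite. The small bound $E\le\IED$ is proved for the limit alone, where $|M|=1$ is available.
\end{rem}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Constants $C$ may depend on the data but not on the Galerkin index. We often use that
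\begin{equation}\label{div}
(v,\nabla f)=0\qquad\text{for } v\in\Wd\text{ and } f\in W^{1,4/3},
\end{equation}
which follows by density because $W^{1,2}\subset L^4$.

\begin{proof}[Proof of Theorem \ref{thm}]
By \eqref{small}, we can fix $\delta$ with $\sqrt{2\,\IED}<\delta<1/K$. Put $\sigma=1-K\delta>0$.

\step{Step 1: The truncated system}
For $M\in W^{2,2}_n$ of arbitrary length, define
\[
N=\frac{M}{\max\{1,|M|\}},\qquad \theta=\frac{\delta}{\max\{\delta,\|\nabla M\|\}},
\]
and replace \eqref{LLG} by
\[
R=\Delta M+\theta|\nabla M|^2N-N\times(\Delta M+H)-N\times(N\times H).
\]
We have $|N|\le1$, and \eqref{K} gives $\theta\|\nabla M\|_4^2\le K\delta\|\Delta M\|$. Since $(N\times\Delta M)\cdot\Delta M=0$, it follows that
\begin{equation}\label{coercive}
(R,\Delta M)\ge\sigma\|\Delta M\|^2-2\|H\|\,\|\Delta M\|,\qquad \|R\|\le3\|\Delta M\|+2\|H\|.
\end{equation}
With the abbreviations
\[
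S=v\otimes v+\nabla M\odot\nabla M-W'(F)F^\top,\qquad B=\nabla v\,F-(v\cdot\nabla)F,
\]
the truncated system is
\begin{align}
\langle\partial_tv,\phi\rangle&=(S-\nu\nabla v,\nabla\phi)+(\nabla H^\top N,\phi),&&\phi\in\Wd,\label{tv}\\
\langle\partial_tF,\xi\rangle&=-\kappa(\nabla F,\nabla\xi)+(B,\xi),&&\xi\in W^{1,2}_0,\label{tF}\\
(\partial_tM,\zeta)&=(R-(v\cdot\nabla)M,\zeta),&&\zeta\in L^2.\label{tM}
\end{align}

The truncation does not affect the cancellation of the coupling terms. Indeed, let $v\in\Wd$, $F\in W^{1,2}_0$ and $M\in W^{2,2}_n$. Then $W'(F)\in W^{1,2}_0$ by \eqref{W}. Using $\nabla\cdot(\nabla M\odot\nabla M)=\frac12\nabla|\nabla M|^2+\nabla M^\top\Delta M$ and \eqref{div} with $f=|v|^2$, $|\nabla M|^2$ and $W(F)$, we find
\[
(S,\nabla v)=-((v\cdot\nabla)M,\Delta M)-(W'(F)F^\top,\nabla v),\qquad (B,W'(F))=(W'(F)F^\top,\nabla v).
\]
Moreover, $(\nabla F,\nabla W'(F))\ge a\|\nabla F\|^2$. Adding \eqref{tv}--\eqref{tM} with $(\phi,\xi,\zeta)=(v,W'(F),-\Delta M)$ therefore yields
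\begin{equation}\label{balance}
\frac{dE}{dt}+\nu\|\nabla v\|^2+\kappa a\|\nabla F\|^2\le-(R,\Delta M)+(\nabla H^\top N,v),
\end{equation}
provided that these test functions are admissible and the chain rule holds for $E$. We check these two conditions for the approximations in Step~2 and for their limit in Step~4.

\step{Step 2: Galerkin scheme and a-priori estimate}
By \eqref{W}, the function $A\mapsto W(A)-G\cdot A$ has exactly one critical point for each $G\in\R^{2\times2}$. Hence $W'$ has an inverse $\Phi$ with $\Phi(0)=0$. By the inverse function theorem, $\Phi$ is $C^1$ and $\Phi'$ is symmetric with eigenvalues in $[1/b,1/a]$.

Choose increasing sequences of finite-dimensional spaces $X_m\subset C_c^\infty\cap\Wd$ and $Y_m\subset C_c^\infty$ whose unions are dense in $\Wd$ and $W^{1,2}_0$. Let $Z_m$ consist of the $\R^3$-valued combinations of the first $m$ eigenfunctions of the Neumann Laplacian. Thus $Z_m$ contains the constants and $\Delta Z_m\subset Z_m$. We seek
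\[
(v_m,G_m,M_m)(t)\in X_m\times Y_m\times Z_m,\qquad F_m:=\Phi(G_m),
\]
such that $(v_m,F_m,M_m)$ satisfies \eqref{tv}--\eqref{tM} for all $(\phi,\xi,\zeta)\in X_m\times Y_m\times Z_m$. Quantities formed from this triple carry the index $m$. The initial value of $(v_m,G_m,M_m)$ is the $L^2$-projection of $(v_0,W'(F_0),M_0)$. Since $\Phi$ is Lipschitz and the Neumann eigenfunctions are also an orthogonal basis of $W^{1,2}$,
\begin{equation}\label{init}
(v_m,F_m,M_m)(0)\to(v_0,F_0,M_0)\quad\text{in }L^2\times L^2\times W^{1,2}.
\end{equation}

We have $\partial_tF_m=\Phi'(G_m)\partial_tG_m$. For a basis $(\xi_i)$ of $Y_m$, the matrix with entries $(\Phi'(G_m)\xi_i,\xi_j)$ is positive definite and continuous in $G_m$. So the scheme is a system $y'=f(t,y)$ for the coefficients of $(v_m,G_m,M_m)$. Here $f$ is measurable in $t$, continuous in $y$, and bounded by a multiple of $1+\|H(t)\|_{W^{1,2}}$ for bounded $y$. Carath\'eodory's theorem gives an absolutely continuous solution, which exists as long as it stays bounded.

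The test functions $v_m$, $W'(F_m)=G_m$ and $-\Delta M_m$ are admissible; this is the reason for discretizing $G_m$. The classical chain rule applies, so \eqref{balance} holds. By \eqref{coercive} and Young's inequality,
\[
\frac{dE_m}{dt}+\nu\|\nabla v_m\|^2+\kappa a\|\nabla F_m\|^2+\frac\sigma2\|\Delta M_m\|^2\le E_m+C\|H\|_{W^{1,2}}^2 .
\]
Gronwall's lemma and \eqref{init} give
\begin{equation}\label{apriori}
E_m(t)+\int_0^t\|\nabla v_m\|^2+\|\nabla F_m\|^2+\|\Delta M_m\|^2\,ds\le C.
\end{equation}
Constant test functions in \eqref{tM} show that $\frac d{dt}\int_\Omega M_m\,dx=\int_\Omega R_m\,dx$. Hence the mean of $M_m$ is bounded as well, by \eqref{coercive} and \eqref{apriori}. The solution therefore exists on $[0,T]$, and by \eqref{Lady}
\begin{equation}\label{bounds}
v_m,\ F_m,\ M_m,\ \nabla M_m\quad\text{are bounded in}\quad L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})\subset L^4(Q).
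\end{equation}

\step{Step 3: Passage to the limit}
By \eqref{bounds}, the terms $S_m$, $R_m$, $(v_m\cdot\nabla)M_m$ and $\nabla H^\top N_m$ are bounded in $L^2(Q)$, and $B_m$ is bounded in $L^{4/3}(Q)$. For fixed $(\phi,\xi,\zeta)\in X_k\times Y_k\times Z_k$ and $m\ge k$, the derivatives of $(v_m,\phi)$, $(F_m,\xi)$ and $(M_m,\zeta)$ are thus bounded in $L^{4/3}(0,T)$. So the following lemma, proved in Section~\ref{sec:lemmas}, applies to $v_m$ with $X=\Ld$, and to $F_m$ and $M_m$ with $X=L^2$.

\begin{lemma}\label{lem:compact}
Let $X$ be a closed subspace of $L^2$ and let $(u_m)$ be bounded in $C([0,T];X)\cap L^2(0,T;W^{1,2})$. Suppose that the functions $t\mapsto(u_m(t),\varphi)$ are equicontinuous for each $\varphi$ in a dense subset of $X$. Then there is a weakly continuous $u:[0,T]\to X$ such that, along a subsequence, $u_m(t)\rightharpoonup u(t)$ for every $t$, $u_m\rightharpoonup u$ in $L^2(0,T;W^{1,2})$, and $u_m\to u$ in $L^2(Q)$.
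\end{lemma}

Call the limits $v$, $F$, $M$. By \eqref{init}, they take the values $v_0$, $F_0$, $M_0$ at $t=0$. By \eqref{bounds}, they lie in the spaces of Definition~\ref{def}, and $M_m\rightharpoonup M$ in $L^2(0,T;W^{2,2}_n)$. The inequality
\[
\|\nabla(M_m-M)\|^2\le\|M_m-M\|\,\|\Delta(M_m-M)\|
\]
shows that $\nabla M_m\to\nabla M$ in $L^2(Q)$. Along a further subsequence, $v_m$, $F_m$, $M_m$, $N_m$, $\nabla M_m$ and $\theta_m$ converge almost everywhere to the corresponding quantities of the limit.

The nonlinear terms are of two kinds. The terms $\nabla v_mF_m$, $(v_m\cdot\nabla)F_m$ and $N_m\times\Delta M_m$ are products of a weakly and a strongly convergent sequence in $L^2(Q)$. All others converge almost everywhere and are bounded in $L^2(Q)$, so they converge weakly there. Consequently $B_m\rightharpoonup B$ in $L^{4/3}(Q)$, and
\[
S_m\rightharpoonup S,\quad R_m\rightharpoonup R,\quad (v_m\cdot\nabla)M_m\rightharpoonup(v\cdot\nabla)M,\quad\nabla H^\top N_m\rightharpoonup\nabla H^\top N\qquad\text{in }L^2(Q).
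\]
We integrate the discrete equations over $(0,t)$ for fixed test functions, let $m\to\infty$, and use the density of the Galerkin spaces. This shows that $(v,F,M)$ solves \eqref{tv}--\eqref{tM}, with
\[
\partial_tv\in L^2(0,T;(\Wd)'),\qquad\partial_tF\in L^2(0,T;W^{-1,2})+L^{4/3}(Q),\qquad\partial_tM\in L^2(Q).
\]

\step{Step 4: Continuity in time and the chain rule}
Apply the Lions--Magenes lemma to $v$ with $(\mathcal V,\mathcal H)=(\Wd,\Ld)$, and to $M$ with $(\mathcal V,\mathcal H)=(W^{2,2}_n,W^{1,2})$. In the second case $\partial_tM$ acts on $\zeta\in\mathcal V$ as $(\partial_tM,\zeta-\Delta\zeta)$. We obtain $v\in C([0,T];L^2)$, $M\in C([0,T];W^{1,2})$ and
\[
\frac12\frac d{dt}\|v\|^2=\langle\partial_tv,v\rangle,\qquad\frac12\frac d{dt}\|\nabla M\|^2=-(\partial_tM,\Delta M).
\]
For $F$ we use the following variant, which is also proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:chain}
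Let $F\in L^2(0,T;W^{1,2}_0)\cap L^4(Q)$ and $\partial_tF\in L^2(0,T;W^{-1,2})+L^{4/3}(Q)$. Then $F\in C([0,T];L^2)$, and $\int_\Omega W(F)\,dx$ is absolutely continuous with derivative $\langle\partial_tF,W'(F)\rangle$.
\end{lemma}

Thus the initial data are attained strongly, $E$ is absolutely continuous, and \eqref{balance} holds for $(v,F,M)$ at almost every time. Since $\|\nabla M_0\|^2\le2\,\IED<\delta^2$, there is a largest $\tau\in(0,T]$ such that
\[
\|\nabla M(t)\|\le\delta\qquad\text{for all }t\in[0,\tau].
\]
On this interval $\theta=1$.

\step{Step 5: The constraint holds on $[0,\tau]$}
Put $u=|M|^2-1$. Since $M\in L^\infty(0,T;L^6)$, we have $uM\in L^2(Q)$. For almost every $x$, the function $M(x,\cdot)$ is absolutely continuous, and $\partial_t(u^2)=4\,\partial_tM\cdot uM\in L^1(Q)$. By Fubini's theorem, $\|u\|^2$ is absolutely continuous with derivative $4(\partial_tM,uM)$.

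For almost every $t<\tau$ we have $M(t)\in W^{2,2}_n\subset L^\infty$, and we take $\zeta=uM\in W^{1,2}$ in \eqref{tM}. The cross products drop out because $N$ is parallel to $M$. The transport term equals $\frac14(v,\nabla u^2)=0$. Since $(\Delta M,uM)=-\frac12\|\nabla u\|^2-(|\nabla M|^2,u)$, we arrive at
\[
\frac14\frac d{dt}\|u\|^2+\frac12\|\nabla u\|^2=\int_\Omega|\nabla M|^2\,(N\cdot M-1)\,u\,dx .
\]
The factor $N\cdot M-1$ equals $u$ where $|M|\le1$, and $u/(1+|M|)$ elsewhere. By H\"older's inequality, \eqref{Lady} and Young's inequality, the right-hand side is at most
\[
\|\nabla M\|_4^2\,\|u\|_4^2\le\frac12\|\nabla u\|^2+C\big(1+\|\nabla M\|_4^4\big)\|u\|^2 .
\]
As $\nabla M\in L^4(Q)$ and $u(0)=0$, Gronwall's lemma gives $u=0$. Hence $|M|=1$ and $N=M$ on $[0,\tau]$.

\step{Step 6: The cut-off is never active}
On $[0,\tau]$, the field $R$ now coincides with \eqref{LLG}, that is, with the right-hand side of \eqref{sys3}. Therefore
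\[
(R,\Delta M+H)=\|M\times\Heff\|^2\ge0 .
\]
Also $(\nabla H^\top M,v)=-((v\cdot\nabla)M,H)$, by \eqref{div} with $f=M\cdot H$. Thus \eqref{balance} and \eqref{tM} yield
\[
\frac{dE}{dt}\le\big(R-(v\cdot\nabla)M,H\big)=(\partial_tM,H)\qquad\text{a.e.\ in }(0,\tau).
\]
Both $M(x,\cdot)$ and $H(x,\cdot)$ are absolutely continuous for almost every $x$, and $\partial_tM\cdot H$ and $M\cdot\partial_tH$ are integrable over $\Omega\times(0,\tau)$. So we may integrate by parts in time. Using $|M|=1$ and $H\in C([0,T];L^1)$, we get for all $t\in[0,\tau]$
\[
E(t)\le E_0+(M(t),H(t))-(M_0,H(0))-\int_0^t(M,\partial_tH)\,ds\le\IED .
\]
In particular $\|\nabla M(\tau)\|^2\le2\,\IED<\delta^2$. Since $\|\nabla M\|$ is continuous and $\tau$ is maximal, $\tau=T$.

Hence $\theta=1$, $N=M$ and $|M|=1$ on all of $[0,T]$. Because $(v\otimes v,\nabla\phi)=-((v\cdot\nabla)v,\phi)$, equations \eqref{tv}--\eqref{tM} are those of Definition~\ref{def}.
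\end{proof}

\section{Proofs of Lemma \ref{lem:compact} and Lemma \ref{lem:chain}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
Apply the Arzel\`a--Ascoli theorem and a diagonal argument to a countable dense set of functions $\varphi$. Since $\|u_m(t)\|$ is uniformly bounded, we get a subsequence for which $(u_m(\cdot),\varphi)$ converges uniformly for every $\varphi\in X$. Thus $u_m(t)\rightharpoonup u(t)$ for all $t$, with $u$ bounded and weakly continuous.

The embedding $L^2\subset(W^{1,2})'$ is compact, so $u_m(t)\to u(t)$ in $(W^{1,2})'$ for all $t$. By dominated convergence, $u_m\to u$ in $L^2(0,T;(W^{1,2})')$. The bound in $L^2(0,T;W^{1,2})$ then gives weak convergence in that space, and
\[
\|u_m-u\|_{L^2(Q)}^2\le\|u_m-u\|_{L^2(0,T;W^{1,2})}\,\|u_m-u\|_{L^2(0,T;(W^{1,2})')}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
We follow the usual proof of the Lions--Magenes lemma. Let
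\[
\mathcal U=L^2(0,T;W^{1,2}_0)\cap L^4(Q),\qquad\text{with dual}\qquad\mathcal U'=L^2(0,T;W^{-1,2})+L^{4/3}(Q).
\]
Reflect $F$ evenly at $t=0$ and $t=T$ and mollify in time. This gives $F_j\in C^1([0,T];W^{1,2}_0)$ with $F_j\to F$ in $\mathcal U$ and $\partial_tF_j\to\partial_tF$ in $\mathcal U'$. Each difference $D=F_j-F_l$ satisfies
\[
\max_{t\in[0,T]}\|D(t)\|^2\le\frac1T\|D\|_{L^2(Q)}^2+2\|\partial_tD\|_{\mathcal U'}\|D\|_{\mathcal U},
\]
so $F_j\to F$ in $C([0,T];L^2)$. By \eqref{W}, the sequence $W'(F_j)$ is bounded in the reflexive space $\mathcal U$ and tends to $W'(F)$ in $L^4(Q)$. Hence $W'(F_j)\rightharpoonup W'(F)$ in $\mathcal U$. We can therefore let $j\to\infty$ in
\[
\int_\Omega W(F_j(t))\,dx-\int_\Omega W(F_j(0))\,dx=\int_0^t\langle\partial_tF_j,W'(F_j)\rangle\,ds,
\]
which gives the same identity for $F$.
\end{proof}

\end{document}
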